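\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{The conformal Willmore functional: a least squares approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\noindent{\sc abstract}. Mondino's existence theorems for conformal Willmore spheres in $(\R^3,\delta+\e h)$ are proved in a few lines, with their quantitative hypotheses removed. The spheres obtained have zero energy. An example shows that under the original hypotheses positive energy cannot be required, contrary to what the original proof asserts. Critical spheres of positive energy are then obtained under a corrected hypothesis, by a short least squares argument.

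\bigskip
{\bf AMS subject classification:} 53C21, 53C42, 58E99, 35J60.
\end{center}

\section{Introduction}

The purpose of this note is to simplify the perturbative existence theory for the conformal Willmore functional. Let $\Sigma$ be a closed surface in a Riemannian manifold of dimension three, with principal curvatures $k_1,k_2$, mean curvature $H=k_1+k_2$ and traceless second fundamental form $A^\circ$. The functional is
\begin{equation}\label{eq:I}
I(\Sigma):=\int_\Sigma\Big(\frac{H^2}{4}-k_1k_2\Big)d\Sigma
=\frac14\int_\Sigma(k_1-k_2)^2\,d\Sigma=\frac12\int_\Sigma|A^\circ|^2\,d\Sigma .
\end{equation}
It is unchanged when the ambient metric is multiplied by a positive function (\cite{Chen}, \cite{Wei}).

In euclidean space its critical spheres were described by Bryant \cite{Bry}. Perturbations of the euclidean metric were studied by Mondino \cite{Mon2}, following his work \cite{Mon1} on $\int H^2$. His argument expands $I$ to fourth order on small perturbed geodesic spheres and glues two Lyapunov--Schmidt reductions, one for small and one for large radii. Carlotto and Mondino \cite{CM} adapted this scheme to perturbations of the round $S^3$. We know of no other proof of the results of \cite{Mon2}.

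Here is the setting. Let $h$ be a smooth symmetric bilinear form on $\R^3$, let $g_\e=\delta+\e h$, and let $I_\e$ be the functional \eqref{eq:I} of $g_\e$. For a small $w\in C^{4,\alpha}(S^2)$, the \emph{perturbed standard sphere} $S_p^\rho(w)$ is the image of
$$\Theta\in S^2\mapsto p+\rho(1-w(\Theta))\Theta ,$$
and $S_p^\rho=S_p^\rho(0)$ is a \emph{standard sphere}. The traceless Ricci tensor of $g_\e$ has the form $S=\e\dot S+O(\e^2)$. For compactly supported $h$ put
$$\tilde s_p:=|\dot S_p|^2,\qquad M:=\max_p\tilde s_p,\qquad c:=\sup_{\pi,\mu,\nu}\|h_{\mu\nu}\|_{H^1(\pi)},$$
where $\pi$ ranges over the affine planes. The two main theorems of \cite{Mon2} (Theorems 1.1 and 1.2 there) are the two cases of the following statement.

\begin{thm}\label{thm:main}
There are positive constants $A_c$, depending only on $c$, and $\delta_M$, depending only on $M$, for which the following holds. Suppose that $h\in C_0^\infty(\R^3)$ satisfies
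$$\text{\rm(i)}\ \ \tilde s_{\bar p}>A_c\ \text{ at some point }\bar p,\qquad\text{or}\qquad\text{\rm(ii)}\ \ M>0\ \text{ and }\ c<\delta_M .$$
Then for all small $\e$ the functional $I_\e$ has a critical point $S_{p_\e}^{\rho_\e}(w_\e)$, and these surfaces converge to a standard sphere as $\e\to0$.
\end{thm}

The complete proof is the paragraph in Subsection \ref{sub:main}: a standard sphere enclosing the support of $h$ is an absolute minimum of $I_\e$. Neither (i) nor (ii) is needed.

One may object that this sphere has zero energy, whereas the argument of \cite{Mon2} concludes with a critical point of positive energy, of order $\e^2$. That stronger conclusion is false.

\begin{pro}\label{pro:no}
However the constants $A_c$ and $\delta_M$ are chosen, each of {\rm(i)} and {\rm(ii)} is satisfied by some $h\in C_0^\infty(\R^3)$ with the following property. Every critical point $S_p^\rho(w)$ of $I_\e$ with $\|w\|_{C^{4,\alpha}}$ small is a standard sphere and has zero energy.
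\end{pro}

Thus positive energy requires a different hypothesis. The relevant quantity is not the size of $\dot S$ at a point, but its rotational part along a sphere. Given $(p,\rho)$, consider the one-form
$$\omega_{p,\rho}(X):=\rho^2\,\dot S_{p+\rho\Theta}(\Theta,X),\qquad X\in T_\Theta S^2 .$$
Write its Hodge decomposition as $\omega_{p,\rho}=d\psi+*d\beta$ with $\int_{S^2}\beta=0$, and set
$$\sigma(p,\rho):=\int_{S^2}\beta^2,\qquad \gamma:=\sup_\pi\int_\pi|Dh|^2,\qquad\text{where } |Dh|^2=\sum_{\lambda,\mu,\nu}(\partial_\lambda h_{\mu\nu})^2 .$$

\begin{thm}\label{thm:pos}
Let $h$ be smooth and suppose that, for some $C,\tau>0$,
\begin{equation}\label{eq:decay}
|h(x)|+(1+|x|)\,|Dh(x)|\le C(1+|x|)^{-\tau}.
\end{equation}
Assume that $\sigma(\bar p,\bar\rho)>\gamma/2$ for some $(\bar p,\bar\rho)$. Then there is $m\ge\sigma(\bar p,\bar\rho)$ such that, for all small $\e\ne0$, $I_\e$ has a critical point $S_{p_\e}^{\rho_\e}(w_\e)$ with
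$$I_\e\big(S_{p_\e}^{\rho_\e}(w_\e)\big)=m\e^2+O(\e^3),\qquad\|w_\e\|_{C^{4,\alpha}}=O(\e).$$
The points $(p_\e,\rho_\e)$ stay in a compact subset of $\R^3\times\R^+$. In particular, every sequence $\e\to0$ has a subsequence along which the surfaces converge to a standard sphere.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Theorem \ref{thm:pos} is a complement to Theorem \ref{thm:main} and is not used to prove it. Its hypothesis keeps the form of (i) and (ii): curvature must dominate a norm of $h$ on planes. Note that $\gamma$ includes the derivative normal to $\pi$. Examples are given in Remark \ref{rem:ex}.
\item It is remarked in \cite{Mon2} that compact support may be replaced by fast decay. We obtain such an extension under the hypothesis of Theorem \ref{thm:pos}, and do not claim it under (i) or (ii).
\end{enumerate}
\end{rem}

Let us describe the proof of Theorem \ref{thm:pos}. From \cite{Mon2} we keep the plan of maximizing a reduced functional, in the sense of Ambrosetti and Badiale \cite{AB}, and of comparing large spheres with planes. The simplification is that $I$ is the squared norm of a tensor which vanishes on standard spheres when $\e=0$. Hence a first order computation of $A^\circ$ suffices, and the leading term of the reduced functional is half the squared distance of an explicit tensor from a fixed linear space. No geodesic spheres, higher order expansions, gluing or explicit Euler--Lagrange equation are needed.

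The other ingredients are known. Rescaling to the unit sphere is used as in \cite{Ye}. The Codazzi equation is the usual obstruction to umbilicity, see \cite{ST}. The splitting of tensors on $S^2$ into closed and co-closed parts is standard in relativity, see \cite[Appendix A]{HKW}.

The note is organized as follows. Section \ref{sec:pre} contains two linear facts, used only in Section \ref{sec:pert}. Theorem \ref{thm:main} and Proposition \ref{pro:no} are proved in Section \ref{sec:std}, and Theorem \ref{thm:pos} in Section \ref{sec:pert}.

\begin{center}{\bf Notations and conventions}\end{center}

\noindent 1) $D$ is the euclidean derivative and $B_R=\{|x|<R\}$. The symbols $\nabla,\triangle,\dv,*$ refer to the unit sphere $S^2$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ to $L^2(S^2)$. The exponent $\alpha\in(0,1)$ is fixed.

\noindent 2) For a bilinear form $B$, the symbol $B^\circ$ denotes the symmetric traceless part of its restriction to the surface under consideration. The second fundamental form $A$ is positive on standard spheres, and $N$ is the outward unit normal.

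\noindent 3) $K$ is the space of functions $a\cdot\Theta+b$ on $S^2$, with $a\in\R^3$ and $b\in\R$. We write $P$ for the $L^2$ projection onto $K^\perp$, and $C^{j,\alpha}_\perp:=C^{j,\alpha}(S^2)\cap K^\perp$.

\noindent 4) $Z:=\R^3\times\R^+$, with points $z=(p,\rho)$, $\rho>0$. Results of \cite{Mon2} are numbered as in the arXiv preprint.

\section{A preliminary result: least squares on $S^2$}\label{sec:pre}

Let $Lw:=(\nabla^2w)^\circ$. Bochner's formula $\|\nabla^2w\|^2=\|\triangle w\|^2-\|\nabla w\|^2$ gives
\begin{equation}\label{eq:boch}
\|Lw\|^2=\tfrac12\|\triangle w\|^2-\|\nabla w\|^2,\qquad\text{that is,}\qquad L^*L=\tfrac12\triangle(\triangle+2).
\end{equation}
Hence $\ker L=K$, and by Schauder theory $L^*L:C^{4,\alpha}_\perp\to C^{0,\alpha}_\perp$ is an isomorphism.

\begin{lem}\label{lem:lin}
Let $B$ be a smooth symmetric traceless $2$-tensor on $S^2$.

{\rm(a)} There is a unique $v\in C^{4,\alpha}_\perp$ with $PL^*(Lv+B)=0$. It is smooth and it minimizes $\|Lw+B\|$ among all $w\in C^2(S^2)$.

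{\rm(b)} If $\dv B=d\psi+*d\beta$ and $\int_{S^2}\beta=0$, then $\|\beta\|^2\le\frac12\|B\|^2$.
\end{lem}

\begin{proof}
(a) The range of $L^*$ is orthogonal to $K$, so the equation reads $L^*Lv=-L^*B$ and has a unique solution, which is smooth. It says that $Lv+B$ is orthogonal to the range of $L$, which gives minimality.

(b) Put $\tilde L\phi:=(\nabla{*d\phi})^\circ$. In an orthonormal frame,
$|\tilde L\phi|^2=2\phi_{12}^2+\frac12(\phi_{11}-\phi_{22})^2=|L\phi|^2$. Integration by parts gives
\begin{equation}\label{eq:test}
\langle B,\tilde L\phi\rangle=-\langle\dv B,*d\phi\rangle=\langle\beta,\triangle\phi\rangle .
\end{equation}
Choose $\phi$ with $\triangle\phi=\beta$. By \eqref{eq:boch}, $\|\beta\|^2\le\|B\|\,\|L\phi\|\le\|B\|\,\|\beta\|/\sqrt2$.
\end{proof}

\section{The conformal Willmore functional on standard spheres $S_p^\rho$}\label{sec:std}

\subsection{Proof of the existence Theorem \ref{thm:main}}\label{sub:main}

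Let $h\in C_0^\infty(\R^3)$ be arbitrary. Choose $R$ with $\operatorname{supp}h\subset B_R$, and let $\e$ be so small that $g_\e$ is positive definite. In a neighbourhood of $S_0^R$ we have $g_\e=\delta$, so $k_1=k_2=1/R$ on this sphere and $I_\e(S_0^R)=0$. By \eqref{eq:I}, $I_\e\ge0$ on every surface. Therefore $S_0^R$ is an absolute minimum of $I_\e$, and in particular a critical point. The theorem follows with $(p_\e,\rho_\e,w_\e)=(0,R,0)$ and any constants, for instance $A_c=\delta_M=1$.\qed

\subsection{Proof of the non existence result}

\begin{proof}[Proof of Proposition \ref{pro:no}]
Fix $f\in C_0^\infty(\R^3)$ equal to $x^1x^2$ near the origin, and put
$$h_\lambda:=\lambda^2f(x/\lambda)\,\delta,\qquad0<\lambda\le1.$$
The formula for the Ricci tensor of a conformal metric gives
$$\dot S_x=-\tfrac12\Big(D^2f-\tfrac13(\operatorname{tr}D^2f)\,\delta\Big)(x/\lambda).$$
So $M(h_\lambda)$ is positive and independent of $\lambda$. On the other hand $|h_\lambda|+|Dh_\lambda|\le C\lambda$, and the support of $h_\lambda$ meets each plane in area at most $C\lambda^2$. Hence $0<c(h_\lambda)\le C\lambda^2$, and $h_\lambda$ satisfies (ii) for small $\lambda$. The form $h_\lambda/c(h_\lambda)$ has $c=1$ and $M\to\infty$ as $\lambda\to0$, so it satisfies (i) for small $\lambda$.

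In both cases $g_\e$ is conformal to $\delta$, so $I_\e=I_0$ on all surfaces. A critical point $S_p^\rho(w)$ is then a Willmore sphere of euclidean space, smooth by elliptic regularity. Bryant \cite{Bry} proved that for every smooth Willmore sphere in $\R^3$ the integral $\int H^2/4$ is an integer multiple of $4\pi$. By Gauss--Bonnet the same is true of $I_0$. For small $w$ we have $0\le I_0(S_p^\rho(w))<4\pi$, so the energy is zero. The surface is therefore totally umbilic in euclidean space, hence a standard sphere.
\end{proof}

\begin{rem}
A step of \cite{Mon2} which fails for these metrics is Proposition 3.11, the expansion $\frac\pi5|S_p|^2\rho^4+O(\rho^5)$ of the reduced functional. Indeed, for $g=(1+\e f)\delta$ with small $\e\neq0$, the traceless Ricci tensor is nonzero at the origin, yet all the spheres $S_0^\rho$ have zero energy. Since $\rho^{-1}\mathrm{Exp}_0^{-1}(\rho x)\to x$ smoothly as $\rho\to0$, they are graphs over geodesic spheres, with perturbations tending to zero in $C^{4,\alpha}$. So they also contradict the non existence statement \cite[Theorem 1.4]{Mon2}.
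\end{rem}

\section{The conformal Willmore functional on perturbed standard spheres $S_p^\rho(w)$}\label{sec:pert}

In this section $h$ satisfies \eqref{eq:decay}. Given $z=(p,\rho)$, we pull $g_\e$ back by $x\mapsto p+\rho x$ and divide by $\rho^2$. This does not change $I$. It turns $S_p^\rho(w)$ into $S_0^1(w)$, and the metric into
$$g=\delta+\e k,\qquad k(x):=h(p+\rho x).$$

\subsection{Geometric expansions}

For $X,Y\in T_\Theta S^2$ define
$$\Gamma_k(X,Y):=\tfrac12\big[(D_Xk)(Y,\Theta)+(D_Yk)(X,\Theta)-(D_\Theta k)(X,Y)\big],\qquad T_z:=-(k+\Gamma_k)^\circ .$$

\begin{lem}\label{lem:A}
Let $\eta=|\e|+\|w\|_{C^2}$ be small. The traceless second fundamental form of $S_0^1(w)$ in the metric $g$, pulled back to $S^2$, is
$$A^\circ=Lw+\e T_z+O(\eta^2),$$
locally uniformly in $z$. Consequently
\begin{equation}\label{eq:J}
J(\e,z,w):=I_\e(S_p^\rho(w))=\tfrac12\|Lw+\e T_z\|^2+O(\eta^3).
\end{equation}
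\end{lem}

\begin{proof}
Extend $w$ homogeneously of degree zero and let $r=|x|$. The surface is the zero set of $u=r-1+w$, so $A$ is the restriction of $\Hess_gu/|du|_g$ to its tangent planes. Let $\Gamma^\lambda=(\Gamma^\lambda_{\mu\nu})$ be the Christoffel symbols of $g$. From $D^2r=(\delta-dr\otimes dr)/r$ and $\delta=g-\e k$ we get
$$\Hess_gu=\frac gr-\frac{dr\otimes dr}{r}-\frac{\e k}{r}+D^2w-\Gamma^\lambda\partial_\lambda u .$$
The first term does not contribute to $A^\circ$. The second is $O(\eta^2)$ on the tangent planes, where $dr=-dw$. The last three are $O(\eta)$. Up to an error $O(\eta^2)$ we may therefore evaluate them on $S^2$, take traceless parts in the round metric, and replace $du$ by $dr$ and $|du|_g$ by $1$. On $TS^2$ we have $D^2w=\nabla^2w$ and $\Gamma^\lambda\partial_\lambda r=\e\Gamma_k+O(\e^2)$. This gives the formula for $A^\circ$, and \eqref{eq:J} follows from \eqref{eq:I}.
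\end{proof}

We are thus led to the function
$$F(z):=\tfrac12\min_w\|Lw+T_z\|^2 .$$
It is continuous on $Z$, because $\sqrt{2F(z)}$ is the $L^2$ distance of $T_z$ from the range of $L$.

\subsection{The finite dimensional reduction}

\begin{lem}\label{lem:red}
Let $Z_c\subset Z$ be compact. For small $\e$ and $z$ near $Z_c$ there is $w_\e(z)\in C^{4,\alpha}_\perp$, smooth in $(\e,z)$, such that $\Phi_\e(z):=J(\e,z,w_\e(z))$ has the following properties.

{\rm(a)} Uniformly on $Z_c$, $\|w_\e(z)\|_{C^{4,\alpha}}=O(\e)$ and $\Phi_\e=\e^2F+O(\e^3)$.

{\rm(b)} If $z\in Z_c$ and $d\Phi_\e(z)=0$, then $S_p^\rho(w_\e(z))$ is a critical point of $I_\e$.
\end{lem}

\begin{proof}
The integrand of $J$ is a smooth function of $\e,z,\Theta,w,\nabla w,\nabla^2w$. Two integrations by parts give
$$\partial_wJ[\varphi]=\langle E(\e,z,w),\varphi\rangle\qquad\text{for all }\varphi\in C^2(S^2),$$
where $E\in C^{0,\alpha}$ depends smoothly on $\e$, $z$ and $w\in C^{4,\alpha}$. Radial directions are transversal to the surface, so it is critical exactly when $E=0$. By \eqref{eq:J}, $E(0,z,0)=0$, and the linear part of $E$ in $(\e,w)$ is $L^*(Lw+\e T_z)$.

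(a) Since $L^*L:C^{4,\alpha}_\perp\to C^{0,\alpha}_\perp$ is an isomorphism and $Z_c$ is compact, the implicit function theorem solves $PE=0$ by a smooth map $w_\e(z)=\e v_z+O(\e^2)$. Differentiating in $\e$ gives $PL^*(Lv_z+T_z)=0$. By Lemma \ref{lem:lin}(a), $v_z$ attains the minimum defining $F(z)$. Now apply \eqref{eq:J}.

(b) Write $w=w_\e(z)$. Since $PE=0$, we have $E=a\cdot\Theta+b$ for some $a,b$. Move $z$ with velocity $\dot z=(\rho a,\rho b)$, keeping $w$ fixed. The surface then moves with velocity $\rho\,(a+b(1-w)\Theta)$. The vector $\Theta+\nabla w/(1-w)$ is a euclidean normal to the surface, so this velocity differs by a tangent field from $\rho\varphi\Theta$, where
$$\varphi=a\cdot\Theta+b+\frac{a\cdot\nabla w}{1-w}-bw=E+O(\e)\|E\| .$$
Tangent fields do not contribute to the first variation, and $\rho\varphi\Theta$ is the velocity produced by $\dot w=-\varphi$. Hence $\partial_zJ[\dot z]=-\langle E,\varphi\rangle$. Moreover $\partial_zw_\e[\dot z]\in K^\perp$ is orthogonal to $E$. Therefore
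$$0=d\Phi_\e(z)[\dot z]=-\langle E,\varphi\rangle=-(1+O(\e))\|E\|^2,$$
and $E=0$ when $\e$ is small.
\end{proof}

\subsection{Estimates on the reduced functional}

\begin{lem}\label{lem:low}
$F\ge\sigma$ on $Z$.
\end{lem}

\begin{proof}
On any surface $\Sigma$, the contracted Codazzi equation reads
$$\dv_\Sigma A^\circ=\tfrac12\,dH+\mathrm{Ric}(N,\cdot)=\tfrac12\,dH+S(N,\cdot).$$
Apply it to $S_0^1(\e v)$ in the metric $g$, with $v$ smooth, and differentiate at $\e=0$, where $A^\circ$, $dH$ and $S$ all vanish. The rescaling multiplies the components of $S$ by $\rho^2$. By Lemma \ref{lem:A} we obtain
\begin{equation}\label{eq:cod}
\dv(Lv+T_z)=\tfrac12\,d\dot H+\omega_{p,\rho},\qquad \dot H:=\partial_\e H|_{\e=0}.
\end{equation}
Lemma \ref{lem:lin}(b) now gives $\sigma(z)\le\frac12\|Lv+T_z\|^2$. Take for $v$ the minimizer.
\end{proof}

\begin{lem}\label{lem:up}
If $z_n$ eventually leaves every compact subset of $Z$, then $\limsup F(z_n)\le\gamma/2$.
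\end{lem}

\begin{proof}
Passing to subsequences, we may assume that $\rho_n\to0$ or that $|p_n|+\rho_n\to\infty$.

As $\rho\to0$ we have $T_z=-h(p)^\circ+O(\rho)$ uniformly in $p$, because $Dh$ is bounded. The function $w=\frac12h(p)(\Theta,\Theta)$ satisfies $Lw=h(p)^\circ$. Hence $F=O(\rho^2)$, which settles the first case.

For the second case, use an orthonormal frame $e_1,e_2,e_3=\Theta$ to see that
$$|\Gamma_k|^2\le\sum_{i,j\le2}\Big[2(D_ik_{j3})^2+\tfrac12(D_3k_{ij})^2\Big]\le|Dk|^2 .$$
Write $\Sigma_n=S_{p_n}^{\rho_n}$. Taking $w=0$ in the definition of $F$ and undoing the rescaling, we get
\begin{equation}\label{eq:up}
\sqrt{2F(z_n)}\le\rho_n^{-1}\|h\|_{L^2(\Sigma_n)}+\|Dh\|_{L^2(\Sigma_n)} .
\end{equation}
By convexity, a standard sphere meets $B_r$ in area at most $4\pi r^2$. Fix $R\geq1$. From \eqref{eq:decay}, summing over dyadic shells for the term with $Dh$, we find
$$\int_{\Sigma_n\setminus B_R}\big(\rho_n^{-2}|h|^2+|Dh|^2\big)\le CR^{-2\tau},$$
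with $C$ independent of $n$ and $R$. Along any subsequence for which $\Sigma_n$ meets $B_R$ we have $\rho_n\to\infty$, and a further subsequence converges smoothly on compact sets to a plane. It follows that
$$\rho_n^{-2}\int_{\Sigma_n\cap B_R}|h|^2\to0,\qquad\limsup\int_{\Sigma_n\cap B_R}|Dh|^2\le\gamma .$$
Insert these bounds in \eqref{eq:up} and let $R\to\infty$.
\end{proof}

\subsection{Proof of the existence Theorem \ref{thm:pos}}

Fix $t$ with $\gamma/2<t<\sigma(\bar p,\bar\rho)$. By Lemma \ref{lem:up} the set $Z_c:=\{F\ge t\}$ is compact. By Lemma \ref{lem:low} it is not empty, and
$$m:=\max_{Z_c}F\ge\sigma(\bar p,\bar\rho)>t.$$
For small $\e\neq0$, let $z_\e$ be a maximum point of $\Phi_\e$ on $Z_c$. Lemma \ref{lem:red}(a) gives $\Phi_\e(z_\e)=m\e^2+O(\e^3)$ and $F(z_\e)=m+O(\e)>t$. So $z_\e$ is an interior point of $Z_c$, and $d\Phi_\e(z_\e)=0$. By Lemma \ref{lem:red}, $S_{p_\e}^{\rho_\e}(w_\e(z_\e))$ is a critical point of $I_\e$ with all the stated properties.\qed

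\begin{rem}\label{rem:ex}
The hypothesis $\sigma>\gamma/2$ is satisfied by some compactly supported $h$. Take a smooth $\phi\notin K$ and regard $B=\tilde L\phi\neq0$ as a field of $3\times3$ matrices on $S^2$ annihilating $\Theta$. Take $\chi\in C_0^\infty(-1,1)$ with $\chi(0)=0$ and $\chi'(0)=2$, and set
$$h(x)=\lambda\,\chi\Big(\frac{|x|-1}{\lambda}\Big)B\Big(\frac{x}{|x|}\Big),\qquad0<\lambda<\tfrac12 .$$
On $S^2$ we have $h=0$ and $D_\Theta h=2B$, so $T_{(0,1)}=B$. By \eqref{eq:cod} with $v=0$, the forms $\omega_{0,1}$ and $\dv B$ have the same potential $\beta$. By \eqref{eq:test}, $\langle\beta,\triangle\phi\rangle=\|B\|^2>0$. Thus $\sigma(0,1)$ is positive and independent of $\lambda$. On the other hand $|Dh|$ is bounded independently of $\lambda$, and every plane meets the shell $1-\lambda<|x|<1+\lambda$ in area at most $4\pi\lambda$. Hence $\gamma\to0$ as $\lambda\to0$.
\end{rem}

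\end{document}
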